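\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fn}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Comparison Principle for Low-Rank Functions]
{A Comparison Principle for Low-Rank Functions \\ of a Random Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

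\begin{abstract}
Every operator norm of a uniformly random $k$-frame in $\R^n$ is dominated by the same norm of a normalized Gaussian matrix, with a comparison constant that tends to one as $n$ grows, even when $k=n$. More generally, the constant is at most $1+C/\log(2n/r)$ for each nonnegative sublinear function that is a supremum over test matrices of rank at most $r$. The best constant for this class tends to one if and only if $r=o(n)$.
\end{abstract}

\maketitle

\section{Main Result}

Questions about a random subspace of $\R^n$ often reduce to estimating a norm of an orthonormal basis for it. Let $\M^{n\times k}$ be the space of real $n\times k$ matrices, with inner product $\ip AX=\tr(A^TX)$, Frobenius norm $\fn{\cdot}$, spectral norm $\norm{\cdot}$, and nuclear norm $\norm{\cdot}_*$. A \emph{random $k$-frame} is a matrix $Q$ drawn from the invariant probability measure on the Stiefel manifold
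\[
\mathbb V_k^n=\{Q\in\M^{n\times k}:Q^TQ=\Id\}.
\]
Its entries have the same mean and covariance as those of a \emph{normalized Gaussian matrix} $G\in\M^{n\times k}$, whose entries are independent $\mathrm N(0,1/n)$ variables. We would like to replace $Q$ by $G$ at as little cost as possible.

Tropp \cite[Thm.~1]{Tro12} proved that
\begin{equation}\label{eq:comp}
\E\Phi(\abs Q)\le \E\Phi(\mathsf c\,\abs G)
\end{equation}
with $\mathsf c=1+k/(2n)$, for every nonnegative sublinear function $\abs\cdot$ and every weakly increasing convex function $\Phi$. The polar decomposition, which was used for comparisons of this kind by Marcus and Pisier \cite{MP81}, gives the smaller constant $\mathsf c=k/\E\norm G_*$. The nuclear norm shows that this value is optimal; see Ercan \cite[Cor.~22.11]{Erc26}. When $k=n$, Hutn\'ik \cite{Hut26} has shown that it decreases strictly to $3\pi/8\approx1.178$. A comparison that covers all norms must therefore lose a fixed factor when $k$ is proportional to $n$.

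We show that this loss is absent for a large class of norms. Say that a sublinear function has \emph{rank at most $r$} if
\[
\abs X=\sup\nolimits_{A\in T}\ip AX
\]
for some bounded set $T$ of matrices of rank at most $r$. Their row and column spaces may vary freely over $T$. The operator norm between \emph{any} two normed spaces has rank one, the sum of the $r$ largest singular values has rank at most $r$, and every sublinear function on $\M^{n\times k}$ has rank at most $k$. Throughout, $C$ and $c$ are positive universal constants that may change between appearances.

\begin{thm}[Low-Rank Comparison Principle]\label{thm:main}
Let $1\le r\le k\le n$. Let $Q$ be a random $k$-frame in $\R^n$, and let $G\in\M^{n\times k}$ be a normalized Gaussian matrix. If $\abs\cdot$ is a nonnegative sublinear function of rank at most $r$, and $\Phi:\R\to\R$ is weakly increasing and convex, then
\[
\E\Phi(\abs Q)\le\E\Phi\Big(\Big(1+\frac{C}{\log(2n/r)}\Big)\abs G\Big).
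\]
In particular, \eqref{eq:comp} holds with $\mathsf c=1+C/\log(2n)$ for every operator norm and every $k\le n$.
\end{thm}

Section~\ref{sec:converse} shows that no constant below $1+r/(64n)$ is valid for this class. Hence \emph{the best constant tends to one if and only if $r/n\to0$}, whatever the value of $k$. We have not determined the optimal rate. It is natural to conjecture that $1+Cr/n$ suffices, but we do not prove this, and the earlier bounds remain preferable when $k/n$ is much smaller than $1/\log(2n/r)$.

For expectations, low rank can be replaced by a metric condition. Say that $T\subset\M^{n\times k}$ has \emph{dimension at most $d$} if each subset of $T$ with Frobenius diameter $\Delta$ can be covered by at most $e^d$ sets of diameter at most $\Delta/2$. Examples are sets with at most $e^d$ elements and subsets of a linear space of dimension $cd$. The matrices of rank at most $r$ have dimension at most $Cnr$.

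\begin{thm}[Low-Dimensional Comparison Principle]\label{thm:dim}
Let $Q$ and $G$ be as above. If a nonempty bounded set $T\subset\M^{n\times k}$ has dimension at most $d$, where $1\le d\le n^2$, then
\[
\E\sup_{A\in T}\ip AQ\le\Big(1+\frac C{\log(2n^2/d)}\Big)\E\sup_{A\in T}\ip AG.
\]
\end{thm}

The earlier arguments express $Q$ as a conditional expectation of a multiple of $G$. They apply to all convex functions at once, so they cannot detect rank. We instead interpolate between $Q$ and $G$ in a smoothed maximum, using methods from the theory of spin glasses (Section~\ref{sec:free}). This gives a comparison with an additive error, which a chaining argument makes multiplicative (Section~\ref{sec:proof}). Exact limiting formulas are available for particular spin systems with orthogonally invariant disorder \cite{OAI26}. Here the index set is arbitrary and the rank may grow, so we compare the two sides without evaluating either.

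\section{A Few Examples}

\subsection{The largest entry}
Take $k=n$. The largest modulus of an entry is the $\ell_1\to\ell_\infty$ operator norm, so
\[
\E\max_{i,j}\abs{Q_{ij}}\le\Big(1+\frac C{\log(2n)}\Big)\sqrt{\frac{2\log(2n^2)}n}=(2+o(1))\sqrt{\frac{\log n}n}.
\]
The leading constant obtained in \cite{Tro12} is $3$, and the optimal comparison for general norms gives $3\pi/4$. By a theorem of Jiang \cite{Jia05}, the correct value is $2$.

\subsection{Bilinear optimization}
Let $\Sigma\subset\R^n\times\R^k$ be a nonempty bounded set, not necessarily a product. For every $p\ge1$,
\[
\Big(\E\sup_{(x,y)\in\Sigma}\abs{x^TQy}^p\Big)^{1/p}
\le\Big(1+\frac C{\log(2n)}\Big)\Big(\E\sup_{(x,y)\in\Sigma}\abs{x^TGy}^p\Big)^{1/p}.
\]
This covers the cut norm, the largest absolute average of a submatrix of given size, and the largest spectral norm of such a submatrix. Any Gaussian moment bound for these quantities passes to $Q$ with the same leading constant.

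\subsection{Test matrices of full rank}
Take $k=n$. The sum of the $N$ largest moduli of the entries is a maximum of at most $(2en^2/N)^N$ linear functionals. These can have full rank once $N\ge n$. Theorem~\ref{thm:dim} still gives the constant $1+o(1)$ for the expectation whenever $N=o(n^2)$.

\section{A Comparison for Free Energies}\label{sec:free}

From now until the end of Section~\ref{sec:proof}, we assume $n\ge3$. The matrix $U$ is Haar distributed on $\mathrm{SO}(n)$, and $G$ is an independent $n\times n$ normalized Gaussian matrix.

We need two standard tools. The first is the Gaussian isoperimetric inequality. By the theorem of Bakry and Ledoux \cite{BL96}, it also holds on $\mathrm{SO}(n)$, which has Ricci curvature $(n-2)/4$.

\begin{prop}[Isoperimetry]\label{prop:iso}
Let $X$ be $U$ or $G$, and let $f$ be $\Lambda$-Lipschitz for the Frobenius norm. Then $f(X)$ has the law of $\psi(\zeta)$, where $\zeta$ is standard normal and $\psi$ is weakly increasing and $(4\Lambda/\sqrt n)$-Lipschitz. In particular,
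\begin{equation}\label{eq:conc}
\log\E e^{\lambda(f(X)-\E f(X))}\le8\lambda^2\Lambda^2/n\qquad\text{for all }\lambda\in\R.
\end{equation}
\end{prop}

The second is integration by parts on the group, the identity behind Stein's method for Haar measure \cite{CM08}. For a smooth function $f$ on $\M^{n\times n}$,
\begin{equation}\label{eq:ibp}
(n-1)\E[f(U)\,U]=\E[\nabla f(U)-U\,\nabla f(U)^TU].
\end{equation}
To see this, differentiate the constant function $t\mapsto\E[f(e^{t\Omega}U)\,\Omega e^{t\Omega}U]$ at zero, and sum over the elementary skew-symmetric matrices $\Omega=e_ie_j^T-e_je_i^T$ with $i<j$.

\begin{thm}[Free Energy Comparison]\label{thm:free}
Let $K\ge1$ and $1/n\le\kappa\le n$. Consider a family of at most $e^{n\kappa}$ pairs $(A_a,b_a)\in\M^{n\times n}\times\R$ with $\norm{A_a}\le K$ and $\fn{A_a}^2\le\kappa$. The function
$\varphi(X)=\log\sum_a\exp(n\ip{A_a}X-b_a)$
satisfies
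\[
\E\varphi(U)\le\E\varphi(G)+CK^C(\kappa/n)^{1/70}\,n\kappa.
\]
\end{thm}

The proof occupies the rest of this section. Here the symbols $\lesssim$ and $O(\cdot)$ hide factors of the form $CK^C$. For a matrix, $O(\cdot)$ refers to the Frobenius norm.

\subsection{The interpolation}
Put $\theta=1/\lfloor(n/\kappa)^{1/70}\rfloor$. We must show that $\E\varphi(U)-\E\varphi(G)\lesssim\theta n\kappa$. Jensen's inequality and \eqref{eq:conc} give $\E\varphi(U)\le\varphi(0)+8n\kappa\le\E\varphi(G)+8n\kappa$, so we may assume $\theta\le1/2$. Set $\delta=\theta^{12}$ and $m=\lfloor\kappa\theta^{-6}\rfloor$. Then
\begin{equation}\label{eq:params}
m/n\le\theta^{64},\qquad \delta m\le\theta^6\kappa,\qquad 1/n\le\sqrt{\kappa/n}\le\theta^{35}.
\end{equation}

Let $u_av_a^T$ be the truncation of $A_a$ to its $m$ largest singular values, where $u_a,v_a\in\M^{n\times m}$ and $u_a^Tu_a=v_a^Tv_a$. Then
\begin{equation}\label{eq:trunc}
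\norm{A_a-u_av_a^T}\le\theta^3,
\end{equation}
and $u_a,v_a$ have spectral norm at most $K^{1/2}$ and Schatten $4$-norm at most $\kappa^{1/4}$. Define
\[
\sigma=\begin{bmatrix}u_a&Uv_a\end{bmatrix}\in\M^{n\times2m},
\quad\text{so that}\quad
\norm\sigma^2\le2K,\quad\fn\sigma^2\le2Km,\quad\fn{\sigma^T\sigma}\le2\sqrt\kappa.
\]
(If $m=0$, these matrices are empty and all terms involving them vanish.)

We add a weak random field that is revealed in $L$ steps. The integer $L$ is a multiple of $B=1/\delta$, large enough that $\tau=\delta n/L$ satisfies $5\tau Km\le1$. Split $\{1,\dots,L\}$ into consecutive blocks $I_1,\dots,I_B$ of length $\delta L$. Fix parameters $S_0,\dots,S_B$ in the ball
\[
\mathcal B=\{S\in\M^{2m\times2m}:\norm{S-\Id}\le1/2\},
\]
and write $\Av$ for the uniform average over $\mathcal B^{B+1}$. For $s\in[0,1]$ and $z_1,\dots,z_L\in\M^{n\times2m}$, let
\begin{gather*}
X_s=\sqrt s\,U+\sqrt{1-s}\,G,\qquad h=\sqrt\tau\sum_{t=1}^B\sum_{j\in I_t}z_jS_t,\\
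H=n\ip{A_a}{X_s}-b_a+\ip h\sigma+\delta n\ip{S_0}{\sigma^T\sigma}.
\end{gather*}

Order the variables as $\omega_0=(U,G)$, then $\omega_j=z_j$ for $1\le j\le L$, and finally $\omega_{L+1}=a$. Their reference measures $\pi_j$ are the law of $(U,G)$, the standard Gaussian measure, and counting measure. Put
\[
\xi=(1-\theta)/L,\qquad x_0=\theta,\qquad x_j=\theta+(j-1)\xi\quad(1\le j\le L+1).
\]
Starting from $F_{L+1}=H$, define
\[
F_{j-1}=\frac1{x_j}\log\int e^{x_jF_j}\,d\pi_j(\omega_j)\quad(0\le j\le L+1),\qquad F=F(s)=F_{-1}.
\]
This is the Parisi recursion, as in Guerra \cite{Gue03}. The use of such a hierarchical field to enrich a nonconvex model is due to Mourrat \cite{Mou21}.

The extra terms cost little. Raising $x_1,\dots,x_L$ to one bounds $F_0$ from above, and Jensen's inequality bounds $F_0$ from below by the value of $F_L$ at $h=0$. These two bounds give $\abs{F_0-\varphi(X_s)}\lesssim\delta nm\le\theta n\kappa$. Since $\varphi$ is $n\sqrt\kappa$-Lipschitz, Jensen's inequality and \eqref{eq:conc} yield
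\begin{equation}\label{eq:ends}
\abs{F(s)-\E\varphi(X_s)}\lesssim\theta n\kappa,\qquad \log\E e^{2\theta(F_0-F)}\lesssim n\kappa.
\end{equation}
It therefore suffices to prove that $\Av[F(1)-F(0)]\lesssim\theta n\kappa$.

Fix $s\in(0,1)$. Let $\sP$ be the law under which $\omega_j$, given the preceding variables, has density $e^{x_j(F_j-F_{j-1})}$ with respect to $\pi_j$. Its joint density $\mathsf p$ satisfies
\begin{equation}\label{eq:dens1}
\log\mathsf p=H-\xi\sum_{i=1}^LF_i-\theta F.
\end{equation}
We write $\sE=\sE_{-1}$ for expectation under $\sP$, and $\sE_j,\Cov_j$ for expectation and covariance given $\omega_0,\dots,\omega_j$. Also put $\Var Z=\sE\fn{Z-\sE Z}^2$. The symbol $\E$ still refers to the original law of $(U,G)$.

Since $H$ is smooth and grows linearly in the Gaussian variables, we may differentiate the recursion. With respect to a parameter, or to a continuous variable among $\omega_0,\dots,\omega_j$, we obtain $\nabla F_j=\sE_j\nabla H$. If $H$ is affine in this argument, a second differentiation gives $\nabla^2F_j=\sum_{i>j}x_i\,\sE_j\Cov_{i-1}(\sE_i\nabla H)$, and hence
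\begin{equation}\label{eq:hess}
\theta\Cov_j(\nabla H)\preceq\nabla^2F_j\preceq\Cov_j(\nabla H).
\end{equation}

\subsection{Concentration of overlaps}
For $1\le j\le L+1$, let $\sP^{(j)}$ be the law of two samples $\omega^1,\omega^2$ from $\sP$ that share $\omega_0,\dots,\omega_j$ and are conditionally independent afterward. Superscripts $1,2$ refer to these samples. Put $\mu_j=\sE_j\sigma$ and $q_j=\mu_j^T\mu_j$. For $1\le j\le L+1$, define
\[
g_j=\sE^{(j)}(\sigma^1)^T\sigma^2=\sE q_j=\begin{bmatrix}\alpha_j&\gamma_j\\ \gamma_j^T&\beta_j\end{bmatrix},
\qquad \nu_j=\sE^{(j)}\fn{(\sigma^1)^T\sigma^2-g_j},
\]
where the blocks are $m\times m$. Set $g_0=0$ and $\nu_0=0$. Because $(\mu_j)$ is a martingale, $\sE_jq_i\succeq q_j$ for $i\ge j$. In particular, $g_0\preceq g_1\preceq\dots\preceq g_{L+1}$.

The next lemma is a quantitative form of Panchenko's synchronization of overlaps \cite{Pan18}. Engler and Ko \cite{EK26} showed, in the limit and for multi-species models, that a uniform hierarchical field forces synchronization. We need a finite-$n$ estimate for matrices of growing size. The first step of the proof resembles the covariance bound in stochastic localization \cite{Eld20}.

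\begin{lemma}[Overlaps Concentrate]\label{lem:overlap}
We have $\sE\fn h^2\lesssim\delta n^2m$. The quantity $\nu=\nu_{L+1}+L^{-1}\sum_{j=1}^L\nu_j$ satisfies
\[
\Av\nu\lesssim\sqrt{\delta m}\le\theta^3\sqrt\kappa.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The overlap is close to $q_j$.}
For $0\le j\le L$, the function $F_j$ depends on $z_1,\dots,z_j$ only through the corresponding partial sum $h_j$ of $h$. In this argument, its gradient is $\mu_j$; call its Hessian $\chi_j$. Let $j\in I_t$, and let $\mathcal S$ be the map $z\mapsto zS_t$. Completing the square gives
\[
\log\sE_{j-1}e^{\ip\lambda{z_j}}=\tfrac12\fn\lambda^2+x_j\big[F_{j-1}(h_{j-1}+\sqrt\tau\,\mathcal S\lambda)-F_{j-1}(h_{j-1})\big].
\]
By \eqref{eq:hess}, $\norm{\chi_{j-1}}\le2Km$. Therefore
\[
\sE_{j-1}z_j=x_j\sqrt\tau\,\mathcal S^*\mu_{j-1},\qquad
\Cov_{j-1}(z_j)=\Id+x_j\tau\,\mathcal S^*\chi_{j-1}\mathcal S\preceq2\Id.
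\]
Splitting $h$ into its predictable and martingale parts, we find that $\sE\fn h^2\lesssim(\delta n)^2m+\delta n^2m$. This proves the first assertion.

Differentiate the formula for $\sE_{j-1}z_j$ in $h_{j-1}$ to get $\Cov_{j-1}(z_j,\mu_j)=\sqrt\tau\,\mathcal S^*\chi_{j-1}$. The Cauchy--Schwarz bound $\fn{\Cov(z,\mu)}^2\le\norm{\Cov z}\tr\Cov\mu$ now implies
\[
\tau\fn{\chi_{j-1}}^2\le8\,\sE_{j-1}\fn{\mu_j-\mu_{j-1}}^2.
\]
Sum over $j$, and use \eqref{eq:hess} and \eqref{eq:params}:
\[
\frac1L\sum_{j=0}^{L-1}\sE\fn{\Cov_j\sigma}^2\lesssim\frac m{\theta^2\delta n}\le\delta^2.
\]
For a fixed $W\in\M^{n\times2m}$ with $\norm W^2\le2K$, we have
\[
\sE_j\fn{W^T(\sigma-\mu_j)}^2=\ip{\Cov_j\sigma}{WW^T\otimes\Id_{2m}}\le4Km\fn{\Cov_j\sigma}.
\]
Apply this to both terms of $(\sigma^1)^T\sigma^2-q_j=(\sigma^1-\mu_j)^T\sigma^2+\mu_j^T(\sigma^2-\mu_j)$. The single index $j=L$ contributes $O(m/L)$ to the following average, and $1/L\le\delta$. Thus
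\begin{equation}\label{eq:step1}
\frac1L\sum_{j=1}^L\sE^{(j)}\fn{(\sigma^1)^T\sigma^2-q_j}^2\lesssim\delta m.
\end{equation}

\emph{Step 2: Derivatives in the parameters concentrate.}
Let $Z_t=\nabla_{S_t}H$. Thus $Z_0=\delta n\,\sigma^T\sigma$, while $Z_t=\sqrt\tau\sum_{i\in I_t}z_i^T\sigma$ for $t\ge1$. If $i\in I_t$, then \eqref{eq:dens1} gives $\nabla_{z_i}\log\mathsf p=\sqrt\tau\,(\sigma-\xi\sum_{l=i}^L\mu_l)S_t^T$. Gaussian integration by parts shows that, for $t\ge1$ and $-1\le j<\min I_t$,
\begin{equation}\label{eq:Zt}
\sE_jZ_t=\delta^2n\,S_t\,\sE_jy_t,
\quad\text{where}\quad
y_t=\frac1{\delta L}\sum_{i\in I_t}\Big(\sigma^T\sigma-\xi\sum_{l=i}^Lq_l\Big).
\end{equation}
In particular, $\norm{\nabla_{S_t}F}\lesssim\delta^2n$ for $t\ge1$. Clearly $\norm{\nabla_{S_0}F}\lesssim\delta n$.

An outer normal $\mathbf n$ at a boundary point $S$ of $\mathcal B$ satisfies $\ip{S-\Id}{\mathbf n}=\frac12\norm{\mathbf n}_*$. Hence $\ip{\nabla_{S_t}F}{\mathbf n}\le2\norm{\nabla_{S_t}F}\ip{S-\Id}{\mathbf n}$. The field $S-\Id$ has divergence $4m^2$, so \eqref{eq:hess} and the divergence theorem give
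\[
\theta\Av\Var Z_t\le\Av\tr\nabla^2_{S_t}F\le8m^2\sup\norm{\nabla_{S_t}F}.
\]
Combining this with \eqref{eq:Zt} and \eqref{eq:params}, we obtain, for $t\ge1$ and $j<\min I_t$,
\begin{equation}\label{eq:step2}
\Av\Var(\sigma^T\sigma)\lesssim\frac{m^2}{\theta\delta n}\le\delta m,\qquad
\Av\Var(\sE_jy_t)\lesssim\frac{m^2}{\theta\delta^2n}\le\delta^3m.
\end{equation}

\emph{Step 3: The matrix $q_j$ concentrates.}
For $2\le t\le B-1$, we have $y_{t+1}-y_t=(1-\theta)\delta\,\bar q_t$, where $\bar q_t$ is a deterministic convex combination of the $q_l$ with $l\in I_t\cup I_{t+1}$. Let $j\in I_{t-1}$. By \eqref{eq:step2}, $\Av\Var(\sE_j\bar q_t)\lesssim\delta m$. Moreover, $0\preceq\sE_j\bar q_t-q_j\preceq2K\Id$, so
\[
\sE\fn{\sE_j\bar q_t-q_j}^2\le2K\tr\big(g_{\max I_{t+1}}-g_{\min I_{t-1}}\big).
\]
The sum of the right-hand side over $t$ is $O(m)$. Each block contains a fraction $\delta$ of the indices, and $\Var q_j\lesssim m$ on the last two blocks. It follows that $\Av L^{-1}\sum_{j=1}^L\Var q_j\lesssim\delta m$. Together with \eqref{eq:step1}, \eqref{eq:step2}, and the Cauchy--Schwarz inequality, this proves the lemma.
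\end{proof}

\subsection{A quadratic equation for the overlaps}
For matrix sequences $\alpha,\beta$ indexed by $0,\dots,L+1$ that vanish at index $0$, define $\hat\alpha_{L+2}=0$ and
\begin{align}
\hat\alpha_j&=\sum_{i=j}^{L+1}x_i(\alpha_i-\alpha_{i-1})=\alpha_{L+1}-\xi\sum_{i=j}^L\alpha_i-x_j\alpha_{j-1}&&(1\le j\le L+1),\label{eq:hat}\\
(\alpha*\beta)_j&=\hat\alpha_{j+1}\beta_j+\alpha_j\hat\beta_{j+1}+\sum_{i=1}^jx_i(\alpha_i\beta_i-\alpha_{i-1}\beta_{i-1})&&(0\le j\le L+1).\notag
\end{align}
Expanding both sides verifies that
\begin{equation}\label{eq:mult}
x_j\big[(\alpha*\beta)_j-(\alpha*\beta)_{j-1}\big]=\hat\alpha_j\hat\beta_j-\hat\alpha_{j+1}\hat\beta_{j+1}.
\end{equation}
Consequently, the transform \eqref{eq:hat} sends $\alpha*\beta$ to $(\hat\alpha_j\hat\beta_j)_j$. This is the usual diagonalization of Parisi's hierarchical matrices \cite{MzP91}.

\begin{lemma}[Overlap Equation]\label{lem:sd}
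For $1\le j\le L+1$,
\[
\fn{\hat\gamma_j+\sqrt s\,\hat\gamma_j^2-\sqrt s\,\hat\alpha_j\hat\beta_j}\lesssim\nu_{j-1}+\nu+\theta^3\sqrt\kappa.
\]
\end{lemma}

\begin{proof}
The definition of $H$ and Lemma~\ref{lem:overlap} give
\begin{equation}\label{eq:gradU}
\nabla_UH=n\sqrt s\,A_a+N,\qquad\sE\fn N\lesssim\sE\fn h+\delta n\sqrt m\lesssim n\theta^3\sqrt\kappa.
\end{equation}
For $j=L+1$, the logarithm of the density of $\sP^{(j)}$ is \eqref{eq:dens1}. For $j\le L$, it is
\begin{equation}\label{eq:dens2}
H^1+H^2-\xi\sum_{i=1}^jF_i-x_{j+1}F_j-\xi\sum_{i=j+1}^L(F_i^1+F_i^2)-\theta F.
\end{equation}
Let $Y$ be the gradient of this logarithm in $U$. Applying \eqref{eq:ibp} to the density, with the other variables fixed, yields
\[
(n-1)\gamma_j=(n-1)\,\sE^{(j)}(u^1)^TUv^2=\sE^{(j)}(u^1)^T(Y-UY^TU)v^2.
\]

The absolute values of the coefficients of the nonconstant terms in \eqref{eq:dens2} sum to at most $5$. The gradient of each such term is a conditional expectation of $\nabla_UH$ at a third sample $\omega^3$. For example, for $F_i^1$ this sample agrees with $\omega^1$ through level $i$ and is drawn afresh afterward. The pairs $(\omega^1,\omega^3)$ and $(\omega^3,\omega^2)$ have laws $\sP^{(i')}$ and $\sP^{(i'')}$, as follows:
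\[
\begin{array}{c|ccccc}
\text{term}&H^1&H^2&F_i\ (i\le j)&F_i^1\ (i>j)&F_i^2\ (i>j)\\ \hline
(i',i'')&(L+1,j)&(j,L+1)&(i,i)&(i,j)&(j,i)
\end{array}
\]
By \eqref{eq:gradU}, \eqref{eq:trunc}, and H\"older's inequality for Schatten norms, the contribution of such a term is its coefficient times
\[
n\sqrt s\;\sE\big[(u^1)^Tu^3\,(v^3)^Tv^2-(u^1)^TUv^3\,(u^3)^TUv^2\big]+O(n\theta^3\sqrt\kappa).
\]
Each product consists of two overlap blocks of spectral norm at most $K$. Replacing the first block by its mean shows that the expectation equals $\alpha_{i'}\beta_{i''}-\gamma_{i'}\gamma_{i''}+O(\nu_{i'})$. For $j\le L$, the products $\alpha_{i'}\beta_{i''}$, with their coefficients, add up to
\[
\alpha_{L+1}\beta_j+\alpha_j\beta_{L+1}-\xi\sum_{i=1}^j\alpha_i\beta_i-x_{j+1}\alpha_j\beta_j-\xi\sum_{i=j+1}^L(\alpha_i\beta_j+\alpha_j\beta_i)=(\alpha*\beta)_j.
\]
For $j=L+1$, the same argument with \eqref{eq:dens1} produces
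\begin{equation}\label{eq:diag}
\alpha_{L+1}\beta_{L+1}-\xi\sum_{i=1}^L\alpha_i\beta_i=(\alpha*\beta)_{L+1}.
\end{equation}
Divide by $n$, and note that $\fn{\gamma_j}/n\le\theta^3\sqrt\kappa$. We conclude that
\[
\gamma=\sqrt s\,(\alpha*\beta-\gamma*\gamma)+e,\qquad e_0=0,\qquad\fn{e_j}\lesssim\nu_j+\nu+\theta^3\sqrt\kappa.
\]
Now apply the transform \eqref{eq:hat}.
\end{proof}

A quadratic matrix equation has many solutions. Positivity of the overlap matrix selects one of them, and it does so stably, with no dependence on $m$.

\begin{lemma}[Stability]\label{lem:riccati}
Suppose that $g=\left[\begin{smallmatrix}\alpha&\gamma\\ \gamma^T&\beta\end{smallmatrix}\right]$ satisfies $0\preceq g\preceq2K\Id$. Let $W\succeq0$ solve $W+W^2=\alpha^{1/2}\beta\alpha^{1/2}$. Then
\[
\abs{\tr\gamma^2-\tr W^2}\lesssim\fn g\,\fn{\gamma+\gamma^2-\alpha\beta}.
\]
Furthermore, $\tr W^2$ is weakly increasing in $\alpha$ and in $\beta$ for the semidefinite order.
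\end{lemma}

\begin{proof}
The matrices $\alpha^{1/2}\beta\alpha^{1/2}$ and $\beta^{1/2}\alpha\beta^{1/2}$ have the same eigenvalues. These are therefore monotone in both arguments, which proves the last assertion.

Put $E=\gamma+\gamma^2-\alpha\beta$ and $\eta=\fn E$. We claim that, for a symmetric $V\succeq\Id$ and a matrix $Y$ with $\norm V,\norm Y\lesssim1$,
\begin{equation}\label{eq:claim}
\gamma Y+YV=O(\eta)\quad\Longrightarrow\quad Y=O(\eta).
\end{equation}
The hypothesis implies $\alpha\beta Y=(\gamma+\gamma^2-E)Y=Y(V^2-V)+O(\eta)$. Testing $g\succeq0$ against $\left[\begin{smallmatrix}\beta Y\\ YV\end{smallmatrix}\right]$ gives
\[
0\le\tr\big[Y^T\beta\alpha\beta Y+2Y^T\beta\gamma YV+VY^T\beta YV\big]=-\tr[Y^T\beta YV]+O(\eta\fn{\beta Y}).
\]
Since $V\succeq\Id$, we get $\beta^{1/2}Y=O(\eta)$. Positivity of $g$ also implies $\gamma^T\gamma\preceq\norm\alpha\beta$. Hence $\gamma Y=O(\eta)$, so $YV=O(\eta)$, and \eqref{eq:claim} follows.

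Define $\gamma_\circ=\alpha^{1/2}(\Id+W)^{-1}\alpha^{1/2}\beta$. Direct calculation shows that
\[
\gamma_\circ\alpha^{1/2}=\alpha^{1/2}W,\qquad\gamma_\circ+\gamma_\circ^2=\alpha\beta,\qquad\tr\gamma_\circ^2=\tr W^2.
\]
The difference $D=\gamma-\gamma_\circ$ thus satisfies $D+\gamma D+D\gamma_\circ=E$. Multiply on the right by $\alpha^{1/2}$, and apply \eqref{eq:claim} with $Y=D\alpha^{1/2}$ and $V=\Id+W$. This gives $D\alpha^{1/2}=O(\eta)$, and so $D\gamma_\circ=O(\eta)$. A second application, with $Y=D$ and $V=\Id$, gives $D=O(\eta)$. Finally, $\tr\gamma^2-\tr\gamma_\circ^2=\tr[D(\gamma+\gamma_\circ)]$ and $\fn{\gamma+\gamma_\circ}\lesssim\fn g$.
\end{proof}

\subsection{The sign of the derivative}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We have
\[
F'(s)=\frac n2\,\sE\Big[\frac{\ip{A_a}U}{\sqrt s}-\frac{\ip{A_a}G}{\sqrt{1-s}}\Big].
\]
Introduce the signed expectation $\mathsf D=\sE^{(L+1)}-\xi\sum_{i=1}^L\sE^{(i)}$. Integrate by parts in $G$ and in $U$, using \eqref{eq:dens1}, \eqref{eq:ibp}, and \eqref{eq:gradU}:
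\begin{align*}
\sE\ip{A_a}G&=\sqrt{1-s}\;\mathsf D\ip{A^1}{A^2},\\
(n-1)\,\sE\ip{A_a}U&=n\sqrt s\;\mathsf D\big[\ip{A^1}{A^2}-\ip{A^1}{U(A^2)^TU}\big]+O(n\theta^3\kappa).
\end{align*}
Both inner products on the right are bounded by $\kappa$, and $1/n\le\theta^3$. Therefore
\begin{equation}\label{eq:deriv}
F'(s)=-\frac n2\,\mathsf D\ip{A^1}{U(A^2)^TU}+O(n\theta^3\kappa/\sqrt s).
\end{equation}

Next, we replace the matrices by their truncations. Let
\[
\Psi_{aa'}(U)=\ip{A_a}{UA_{a'}^TU}-\ip{u_av_a^T}{Uv_{a'}u_{a'}^TU},\qquad\Psi=\max\nolimits_{a,a'}\abs{\Psi_{aa'}}.
\]
By \eqref{eq:trunc}, each $\Psi_{aa'}$ is $4\theta^3\sqrt\kappa$-Lipschitz on $\mathrm{SO}(n)$. Since $\E[UA^TU]=A/n$, we also have $\abs{\E\Psi_{aa'}}\le2\kappa/n$. There are at most $e^{2n\kappa}$ pairs, so \eqref{eq:conc} gives $\log\E e^{2\lambda\Psi}\lesssim n\kappa$ for $\lambda=n\theta^{-3}$. By Jensen's inequality, the Cauchy--Schwarz inequality, and \eqref{eq:ends},
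\[
\lambda\,\sE\Psi\le\log\sE e^{\lambda\Psi}\le\tfrac12\log\E e^{2\lambda\Psi}+\tfrac12\log\E e^{2\theta(F_0-F)}\lesssim n\kappa.
\]
Thus $\sE\Psi\lesssim\theta^3\kappa$. The truncated inner product is $\tr[(u^1)^TUv^2\,(u^2)^TUv^1]$, and its mean under $\sP^{(i)}$ is $\tr\gamma_i^2+O(\nu_i\sqrt\kappa)$. In view of \eqref{eq:diag},
\begin{equation}\label{eq:stein}
\mathsf D\ip{A^1}{U(A^2)^TU}=\tr(\gamma*\gamma)_{L+1}+O(\nu\sqrt\kappa+\theta^3\kappa).
\end{equation}

It remains to show that this trace is almost nonnegative. Summation by parts in \eqref{eq:mult} gives
\begin{equation}\label{eq:abel}
\tr(\gamma*\gamma)_{L+1}=\frac1\theta\tr\hat\gamma_1^2-\sum_{j=2}^{L+1}\Big(\frac1{x_{j-1}}-\frac1{x_j}\Big)\tr\hat\gamma_j^2.
\end{equation}
The weights in the sum lie in $[0,\theta^{-2}/L]$, and they total $1/\theta-1$. Since $(g_j)$ is increasing, we have $g_{L+1}\succeq\hat g_1\succeq\dots\succeq\hat g_{L+1}\succeq0$. Apply Lemma~\ref{lem:riccati} to $\sqrt s\,\hat g_j$, use Lemma~\ref{lem:sd}, and divide by $s$. We obtain numbers $w_1\ge\dots\ge w_{L+1}\ge0$ for which
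\[
\abs{\tr\hat\gamma_j^2-w_j}\lesssim\sqrt\kappa\,(\nu_{j-1}+\nu+\theta^3\sqrt\kappa).
\]
With $w_j$ in place of $\tr\hat\gamma_j^2$, the right-hand side of \eqref{eq:abel} is nonnegative. Hence
\[
-\tr(\gamma*\gamma)_{L+1}\lesssim\theta^{-2}\sqrt\kappa\,(\nu+\theta^3\sqrt\kappa).
\]
Combine this with \eqref{eq:deriv}, \eqref{eq:stein}, and Lemma~\ref{lem:overlap} to reach $\Av F'(s)\lesssim\theta n\kappa/\sqrt s$. Integrating over $s$ and using \eqref{eq:ends} completes the proof.
\end{proof}

\section{Proof of the Low-Rank Comparison Principle}\label{sec:proof}

We first pass from free energies to maxima and remove the bound on the spectral norm.

\begin{lemma}[Finite Maxima]\label{lem:max}
Let $1\le M\le n^2$. Consider at most $e^M$ pairs $(A_a,b_a)\in\M^{n\times n}\times\R$, where the matrices form a set of diameter at most $\Delta$. For a universal constant $c_0>0$,
\[
\E\max_a\,(\ip{A_a}U-b_a)\le\E\max_a\,(\ip{A_a}G-b_a)+C(M/n^2)^{c_0}\Delta\sqrt{M/n}.
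\]
\end{lemma}

\begin{proof}
Since $\E U=\E G=0$, we may translate and rescale so that $\fn{A_a}^2\le\Delta^2=M/n$. Let $\varepsilon=(M/n^2)^{c_0}$, where $c_0\le1/2$. Form $A_a'$ by replacing each singular value $\varsigma$ of $A_a$ with $\min\{\varsigma,1/\varepsilon\}$. Because $(\varsigma-1/\varepsilon)_+\le\varepsilon\varsigma^2$, we have $\abs{\ip{A_a-A_a'}U}\le\varepsilon M/n$.

The map $A_a\mapsto A_a'$ is the projection onto a convex set, so it contracts Frobenius distances. The Sudakov--Fernique inequality \cite[Thm.~2.2.3]{AT07} states that, of two Gaussian vectors with the same mean, the one with smaller increments has the smaller expected maximum. Passing to $A_a'$ therefore does not increase the Gaussian side.

Apply Theorem~\ref{thm:free} to the pairs $(A_a'/\varepsilon,\,nb_a/\varepsilon)$, with $K=\varepsilon^{-2}$ and $\kappa=M/(n\varepsilon^2)$. The function $(\varepsilon/n)\varphi(X)$ differs from $\max_a(\ip{A_a'}X-b_a)$ by at most $\varepsilon M/n$. The total error is at most
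$[2\varepsilon+C\varepsilon^{-C}(M/n^2)^{1/70}]M/n$, which is at most $C\varepsilon M/n$ when $c_0$ is small enough.
\end{proof}

The quantity $\Delta\sqrt{M/n}$ can be much larger than the expected maximum. We therefore apply the lemma to a limited range of scales at a time. The scales come from Talagrand's theorem \cite[Ch.~2]{Tal14}.

\begin{prop}[Majorizing Measure Theorem]\label{prop:mm}
Let $T\subset\M^{n\times n}$ be finite, and put $w=\E\max_{A\in T}\ip AG$. There are successively finer partitions $\mathcal A_0=\{T\},\mathcal A_1,\dots$ of $T$, with $\#\mathcal A_j\le2^{2^j}$, such that
\[
\sum\nolimits_{j\ge0}\sqrt{2^j/n}\,\diam\mathcal A_j(A)\le Cw\qquad\text{for every }A\in T.
\]
Here $\mathcal A_j(A)$ is the member of $\mathcal A_j$ that contains $A$.
\end{prop}

Given $1\le d\le n^2$, put $\ell=\lfloor c_1\log(n^2/d)\rfloor$. The universal constant $c_1>0$ is chosen so small that
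\begin{equation}\label{eq:ell}
(4^\ell d/n^2)^{c_0}\le8^{-\ell}.
\end{equation}

\begin{lemma}[Combining the Scales]\label{lem:chain}
Assume that $\ell\ge2$. Let $T\subset\M^{n\times n}$ be a finite set of dimension at most $d$ that contains $0$. Put $f(X)=\max_{A\in T}\ip AX$ and $w=\E f(G)$. For every $t\in\R$,
\[
\E\big(f(U)-Cw/\ell-t\big)_+\le\E\big(f(G)-t\big)_++C4^{-\ell}w.
\]
\end{lemma}

\begin{proof}
Take the partitions from Proposition~\ref{prop:mm}. For each $A\in T$, the pigeonhole principle provides a progression $J(A)=\{j_0,j_0+\ell,j_0+2\ell,\dots\}$, with $\ell\le j_0<2\ell$, whose indices contribute at most $Cw/\ell$ to the sum.

For $j\ge\ell$, a \emph{cell of order $j$} is a nonempty intersection $P$ of a member of $\mathcal A_j$ with the set $\{A:j\in J(A)\}$. Cells of different orders are regarded as distinct. The weight of $P$ is $\epsilon(P)=\sqrt{2^j/n}\,\diam P$. If $2^j\ge d$, the cell is a leaf. Otherwise, its children are the cells of order $j+\ell$ that it contains, and these partition it. The total weight along any descending chain of cells is at most $Cw/\ell$.

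Choose $A_P\in P$, and put $f_P(X)=\max_{A\in P}\ip AX$. For $X=U$ or $X=G$, the variable
\[
Z_P(X)=f_P(X)-\ip{A_P}X-\E f_P(X)
\]
is centered and $(\diam P)$-Lipschitz. By \eqref{eq:conc}, there is a universal constant $C_0$ such that every cell of order $j$ satisfies
\begin{equation}\label{eq:fluct}
\E\big(\abs{Z_P(X)}-C_0\epsilon(P)\big)_+\le Ce^{-3\cdot2^j}\diam P/\sqrt n.
\end{equation}
Define $D(P)=\E f_P(U)-\E f_P(G)+2C_0\epsilon(P)$. Suppose that a set $P$ is partitioned into cells $P'$, and let
\begin{align*}
\tilde f(X)&=\max\nolimits_{P'}\big[\ip{A_{P'}}X+\E f_{P'}(G)-C_0\epsilon(P')\big],\\
R(X)&=\sum\nolimits_{P'}\big(\abs{Z_{P'}(X)}-C_0\epsilon(P')\big)_+.
\end{align*}
Directly from these definitions,
\begin{equation}\label{eq:sandwich}
f_P(U)\le\tilde f(U)+\max\nolimits_{P'}D(P')+R(U),\qquad\tilde f(G)\le f_P(G)+R(G).
\end{equation}

Let $P$ be a cell of order $j$ that is not a leaf, and partition it into its children. By \eqref{eq:fluct}, $\E R(X)\le C\epsilon(P)$. Lemma~\ref{lem:max} with $M=2^{j+\ell}\le2^\ell d$, together with \eqref{eq:ell}, gives
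\[
\E\tilde f(U)-\E\tilde f(G)\le C8^{-\ell}2^{\ell/2}\epsilon(P).
\]
Hence $D(P)\le C\epsilon(P)+\max_{P'}D(P')$.

Now let $P$ be a leaf. For each $i$, it can be covered by $e^{id}$ sets of diameter $2^{-i}\diam P$. Dudley's entropy bound and \eqref{eq:conc} give $\E f_P(U)\le C\sqrt{d/n}\,\diam P\le C\epsilon(P)$. Since $\E f_P(G)\ge0$, we get $D(P)\le C\epsilon(P)$. By induction from the leaves, $D(P)\le Cw/\ell$ for every cell.

Finally, use \eqref{eq:sandwich} for $P=T$, partitioned into the cells of orders $\ell,\dots,2\ell-1$. Since $\diam T\le C\sqrt n\,w$, the bound \eqref{eq:fluct} gives $\E R(X)\le C4^{-\ell}w$. The function $(\tilde f-t)_+$ is a maximum of at most $\exp(4^\ell)$ affine functions with slopes in $T$. By Lemma~\ref{lem:max} and \eqref{eq:ell},
\[
\E(\tilde f(U)-t)_+\le\E(\tilde f(G)-t)_++C8^{-\ell}2^\ell w.
\]
Combining these estimates with \eqref{eq:sandwich} proves the lemma.
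\end{proof}

We can now prove both theorems. The remaining issue is the far tail, which we reach by taking the maximum over many rotated copies of $T$. This operation does not increase the rank.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dim}]
A random $k$-frame has the law of the first $k$ columns of $\operatorname{diag}(\pm1,1,\dots,1)\,U$, where the sign is uniform and independent of $U$. Condition on the sign, absorb it into $T$, and pad the test matrices with zero columns. This preserves rank, dimension, and the law of the Gaussian supremum, so it is enough to compare $U$ with the square matrix $G$.

We may assume that $0\in T$: adjoin it in Theorem~\ref{thm:main}, and translate $T$ in Theorem~\ref{thm:dim}. By monotone convergence, we may assume that $T$ is finite. Write $f(X)=\max_{A\in T}\ip AX$.

In Theorem~\ref{thm:main}, we take $d=Cnr$. Indeed, differences of elements of $T$ have rank at most $2r$, and the matrices of rank at most $2r$ on the Frobenius unit sphere admit an $\varepsilon$-net of size $(9/\varepsilon)^{2r(2n+1)}$ \cite[Lem.~3.1]{CP11}. When $n^2/d$ is below a universal constant, both theorems follow from \eqref{eq:comp} with $\mathsf c=3/2$ after we enlarge $C$. So assume that $\ell\ge2$, which also forces $n\ge3$.

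For $0<p\le1$, let
\[
\mathcal M_p(Z)=\inf\nolimits_t\big\{t+p^{-1}\E(Z-t)_+\big\}.
\]
This is the mean of the top fraction $p$ of the law of $Z$. Since $\mathcal M_p(f(G))\ge\E f(G)$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:top}
\mathcal M_p(f(U))\le(1+C/\ell)\,\mathcal M_p(f(G))
\end{equation}
for $p\ge2^{-\ell}$. The case $p=1$ is Theorem~\ref{thm:dim}.

Assume now that the matrices in $T$ have rank at most $r$, and let $p<2^{-\ell}$. Put $N=\lceil1/p\rceil$, and draw $O_1,\dots,O_N$ from Haar measure on $\mathrm{SO}(n)$, independently of each other and of $(U,G)$. The set $\bigcup_iO_i^TT$ also consists of matrices of rank at most $r$. Conditioning on the rotations and using the case $p=1$, we obtain
\[
\E\max\nolimits_if(O_iU)\le(1+C/\ell)\E\max\nolimits_if(O_iG).
\]
The matrices $U_i=O_iU$ are independent copies of $U$. The matrices $O_iG$ have the law of $G$, and they are conditionally i.i.d.\ given $G$. By Jensen's inequality,
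\[
\mathbb P\{\max\nolimits_if(O_iG)\le t\}=\E\big[\mathbb P\{f(O_1G)\le t\mid G\}^N\big]\ge\mathbb P\{f(G)\le t\}^N.
\]
Thus, for independent copies $G_i$ of $G$,
\begin{equation}\label{eq:copies}
\E\max\nolimits_{i\le N}f(U_i)\le(1+C/\ell)\E\max\nolimits_{i\le N}f(G_i).
\end{equation}

Let $\zeta,\zeta_1,\dots,\zeta_N$ be independent standard normal variables, and define $y$ by $\mathbb P\{\zeta>y\}=p$. Then $y\ge c\sqrt\ell$, and
\[
\E[\zeta-y\mid\zeta>y]\le1/y,\qquad\E\abs{\max\nolimits_i\zeta_i-y}\le C/y.
\]
The first bound is the Mills ratio estimate. Because $Np\le2$, it also controls the positive part in the second bound. For the negative part, use $\mathbb P\{\max_i\zeta_i\le y-t\}\le\exp(-e^{ty/2})$ for $0\le t\le y$, along with $\E(\max_i\zeta_i)_-\le2^{1-N}$.

Put $\Lambda=\max_{A\in T}\fn A$. For $X=U$ or $X=G$, represent $f(X)$ as $\psi(\zeta)$ by Proposition~\ref{prop:iso}. Both $\mathcal M_p(f(X))$ and $\E\max_if(X_i)$ are then within $C\Lambda/(y\sqrt n)$ of $\psi(y)$. On the other hand, a single test matrix of norm $\Lambda$ shows that $\mathcal M_p(f(G))\ge\Lambda y/\sqrt n$. These errors are therefore at most $(C/\ell)\mathcal M_p(f(G))$, and \eqref{eq:copies} extends \eqref{eq:top} to all $p\in(0,1]$.

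To conclude, recall that $\E(Z-t)_+=\sup_{0<p\le1}p\,(\mathcal M_p(Z)-t)$. It follows that
\[
\E(f(U)-t)_+\le\E\big((1+C/\ell)f(G)-t\big)_+\qquad\text{for every }t.
\]
On $[0,\infty)$, the function $\Phi-\Phi(0)$ is a nonnegative mixture of the functions $(\,\cdot-t)_+$. Since $\ell\ge c\log(2n/r)$, Theorem~\ref{thm:main} follows.
\end{proof}

\section{A Partial Converse}\label{sec:converse}

The condition $r=o(n)$ is necessary for the comparison constant to approach one, already when $\Phi$ is the identity.

\begin{thm}[Lower Bound for the Constant]
For all $1\le r\le k\le n$, there is a nonzero seminorm on $\M^{n\times k}$ of rank at most $r$ for which a random $k$-frame and a normalized Gaussian matrix satisfy
\[
\E\abs Q\ge\Big(1+\frac r{64n}\Big)\E\abs G.
\]
\end{thm}

\begin{proof}
For $n\le3$, take the Euclidean norm of the first column. Then $\abs Q=1$ and $\E\abs G<0.93$.

For $n\ge4$, take the nuclear norm of the first $r$ columns. Then $\abs Q=r$ and $\abs G=\tr W^{1/2}$, where $W$ is the Gram matrix of the first $r$ columns of $G$. The standard Wishart moment formulas give $\E W=\Id$ and
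\[
\E\tr(W-\Id)^2=\frac{r(r+1)}n,\qquad\E\tr(W-\Id)^3=\frac{r(r^2+3r+4)}{n^2}\le\frac{r(r+1)(r+3)}{n^2}.
\]
By Taylor's theorem, $\sqrt{1+x}\le1+x/2-x^2/8+x^3/16$ for $x\ge-1$. Therefore
\[
\frac{\E\abs G}r\le1-\frac{r+1}{8n}\Big(1-\frac{r+3}{2n}\Big)\le1-\frac r{64n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{MzP91}

\bibitem[AT07]{AT07}
R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[BL96]{BL96}
D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem[CM08]{CM08}
S.~Chatterjee and E.~Meckes. Multivariate normal approximation using exchangeable pairs. \emph{ALEA} 4, 2008.

\bibitem[CP11]{CP11}
E.~J. Cand\`es and Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory} 57, 2011.

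\bibitem[EK26]{EK26}
F.~Engler and J.~Ko. Synchronization of enriched spin glasses. arXiv:2611.03587, 2026.

\bibitem[Eld20]{Eld20}
R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem[Erc26]{Erc26}
E.~Ercan. Vector balancing in convex order. arXiv:2609.38228, 2026.

\bibitem[Gue03]{Gue03}
F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233, 2003.

\bibitem[Hut26]{Hut26}
O.~Hutn\'ik. Dimension monotonicity in Laguerre ensembles II: Average singular values and the rectangularity transition in the orthogonal case. arXiv:2608.12151, 2026.

\bibitem[Jia05]{Jia05}
T.~Jiang. Maxima of entries of Haar distributed matrices. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[Mou21]{Mou21}
J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \emph{Probab. Math. Phys.} 2, 2021.

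\bibitem[MP81]{MP81}
M.~B. Marcus and G.~Pisier. \emph{Random Fourier Series with Applications to Harmonic Analysis}. Princeton Univ. Press, 1981.

\bibitem[MzP91]{MzP91}
M.~M\'ezard and G.~Parisi. Replica field theory for random manifolds. \emph{J. Physique I} 1, 1991.

\bibitem[OAI26]{OAI26}
OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Pan18]{Pan18}
D.~Panchenko. Free energy in the Potts spin glass. \emph{Ann. Probab.} 46, 2018.

\bibitem[Tal14]{Tal14}
M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem[Tro12]{Tro12}
J.~A. Tropp. A comparison principle for functions of a uniformly random subspace. \emph{Probab. Theory Related Fields} 153, 2012. arXiv:1102.0534.

\end{thebibliography}

\end{document}
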